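\documentclass[a4paper,12pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Ical}{\mathcal I}
\newcommand{\dz}{\mathrm{d}_{\Z}}

\begin{document}

\title{Non-uniqueness in law for polynomial Volterra processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coefficients of a stochastic Volterra equation with affine drift and quadratic diffusion matrix determine all mixed moments of its solutions. We show that they need not determine the law. We construct such an equation in dimension seven, with zero drift and a kernel $K(t,\cdot)$ that is continuous in $t$ with values in $L^2$, which has a continuum of continuous solutions with mutually singular laws. These solutions stay in a closed convex cone on which the diffusion matrix is positive semidefinite. The kernel is not of convolution type. For every $H<1/4$ we obtain the same conclusion with a convolution kernel of order $t^{H-1/2}$, for a countable system with uniformly bounded coefficients. The counterexamples previously known for polynomial processes have jumps. The case of a convolution kernel in finite dimension remains open.
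\end{abstract}

\tableofcontents

\section{Introduction}

A polynomial diffusion has an affine drift and a quadratic diffusion matrix, and its moments solve linear differential equations \cite{CKT,FL}. The theory was carried over to infinite dimensions in \cite{CS} and to stochastic Volterra equations in \cite{ACPPS}. Models of this kind are specified by their coefficients and evaluated through their moments. It is therefore a basic question whether these data single out one law.

The answer is positive when the one-dimensional marginals are determined by their moments, for instance on compact state spaces; see \cite[Lemma 4.1]{FL} and \cite[Section 3.4]{ACPPS}. Determinacy already fails for geometric Brownian motion. Filipovi\'c and Larsson \cite{FL} treat scalar and certain hierarchical diffusions by pathwise arguments instead. For Volterra equations, uniqueness in law is known in the affine case \cite{ALP}, with extensions to time-inhomogeneous equations and general kernels in \cite{AKO,AAS}, and for a class of equations with nondegenerate noise \cite{Ham}. Pathwise uniqueness can fail for fractional kernels \cite{Hub,XZ}. This happens even for the rough square-root equation, whose law is unique.

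In the negative direction, Kallsen and Kr\"uhner \cite{KK} found polynomial processes with the same generator and different laws. Their processes jump along a geometric sequence $\{\pm c2^j:j\in\Z\}\cup\{0\}$, and the generator does not see the constant $c$. To our knowledge, no example with continuous paths was known in any of the frameworks above.

This paper gives such examples. They satisfy the hypotheses under which the moment equations have a unique solution, so no moment of any order distinguishes the solutions. We now describe the results and the organization of the paper.

Section \ref{sec:main} contains the definitions and the two main theorems. The equations of \cite{ACPPS} are finite-dimensional and of convolution type. We show that uniqueness in law is lost when either of these two features is given up. Theorem \ref{thm:finite} keeps the dimension finite and allows a kernel $K(t,s)$. Theorem \ref{thm:conv} keeps the convolution structure, with a power bound on the kernel, and allows countably many coordinates. We do not settle the case in which both features are present, which includes classical polynomial diffusions.

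In Section \ref{sec:chain} we build, from Wright--Fisher diffusions, a Markov chain $\dots,S_{m+1},S_m,\dots$ with no first step. Each $S_m$ has conditional mean zero, but it has almost the same fractional part as $S_{m+1}$. The fractional part can thus be prescribed freely in the infinite past. The idea of a hidden lattice whose position is fixed by a weak limit is taken from \cite{KK}; compare also the discrete laws with lognormal moments in \cite{Lei}. The use of many rarely active Wright--Fisher diffusions was suggested by the Poisson random field model of \cite{SH}.

The main difficulty is to fit this chain into one polynomial Volterra equation. Absorbing a Wright--Fisher diffusion takes a large amount of quadratic noise, whereas the kernel has little $L^2$ mass on short intervals. A diffusion can be run fast at a small cost if it is stored at a rapidly shrinking scale, but its outcome must then be magnified again. Section \ref{sec:finite} resolves this in finite dimension by using only a short initial piece of each diffusion and passing the remainder on to new ones. Section \ref{sec:conv} resolves it by running the diffusions in parallel. Appendix \ref{app} proves that the moments are unique.

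\textbf{Notation:} We write $\dz(x)$ for the distance from $x\in\R$ to $\Z$; this function is even and subadditive. The symmetric $3\times3$ matrices are denoted by $\mathbb S^3$, and the positive semidefinite ones by $\mathbb S^3_+$. The letter $C$ denotes constants that may change from line to line. They never depend on the indices $m$ and $\varphi$ used below.

\section{Definition and non-uniqueness of polynomial Volterra processes}\label{sec:main}

Let $\Ical$ be a finite or countable set of coordinates. We consider the equation
\begin{equation}\label{eq:sve}
X_t=g_0(t)+\int_0^tK(t,s)\,dZ_s,\qquad t\in[0,1],
\end{equation}
where the $Z_i$ are continuous semimartingales with
\begin{equation}\label{eq:Z}
Z_{i,t}-\int_0^tb_i(X_s)\,ds\ \text{ a local martingale},\qquad d\langle Z_i,Z_j\rangle_t=a_{ij}(X_t)\,dt.
\end{equation}
The data are deterministic and are as follows.
\begin{itemize}
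\item The coordinates of $g_0$ are continuous and uniformly bounded.
\item Each $b_i$ is affine and each $a_{ij}=a_{ji}$ is a polynomial of degree at most two. The sum of the absolute values of the coefficients of each of these polynomials is bounded uniformly in $i,j$.
\item The kernel $K$ is measurable and vanishes for $s>t$. Each of its rows has finitely many entries that are not identically zero.
\end{itemize}
Put $\kappa(t,s)=\sup_i\sum_j|K_{ij}(t,s)|$. The following condition is always in force.

\begin{assumption}\label{ass:K}
We have $\lim_{h\downarrow0}\sup_{t,u\in[0,1]}\int_u^{u+h}\kappa(t,s)^2\,ds=0$.
\end{assumption}

It holds if $\kappa(t,s)\le k(t-s)$ with $k\in L^2$. For finite $\Ical$ it also holds, by compactness, if $t\mapsto K(t,\cdot)$ is continuous with values in $L^2([0,1])$. The kernels of \cite{ACPPS} have both properties.

A \emph{solution} is an adapted process $X$ with continuous coordinates, on some filtered probability space, that satisfies \eqref{eq:sve}, \eqref{eq:Z} and
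\begin{equation}\label{eq:bound}
\sup_{i,t}\E[|X_{i,t}|^r]<\infty\qquad\text{for all }r\ge2.
\end{equation}
For finite $\Ical$, the martingale representation theorem shows that this is the usual notion of a weak solution with $dZ=b(X)dt+\sigma(X)dW$, where $\sigma\sigma^\top=a$ on the state space.

\begin{proposition}[Uniqueness of moments]\label{prop:mom}
All solutions have the same mixed moments $\E[X_{i_1,t_1}\cdots X_{i_N,t_N}]$. If $\Ical$ is finite, then \eqref{eq:bound} follows from the other requirements.
\end{proposition}

This extends the moment uniqueness of \cite{ACPPS}. The proof follows the same method and is given in Appendix \ref{app}. Our main result shows that the law, unlike the moments, is not unique.

\begin{theorem}[Non-uniqueness in finite dimension]\label{thm:finite}
Write the points of $\R^7$ as $(v,M)\in\R\times\mathbb S^3$. Let $b=0$ and let
\[
a(v,M)=vM,
\]
padded with zeros to a $7\times7$ matrix. For every $\epsilon>0$ there are a continuous curve $g_0$ and a kernel $K$, with $t\mapsto K(t,\cdot)\in L^2([0,1])$ continuous, for which \eqref{eq:sve} has solutions $X^\varphi=(v^\varphi,M^\varphi)$, $\varphi\in[0,1)$, with the following properties.
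\begin{enumerate}
\item[(i)] Each $X^\varphi$ takes values in the cone $\R_+\times\mathbb S^3_+$.
\item[(ii)] For every $t\in(0,1]$, the laws of $X^\varphi|_{[0,t]}$ are mutually singular.
\item[(iii)] The entry $M^\varphi_{12}$ at time $1$ satisfies $\E[\dz(M^\varphi_{12}(1)-\varphi)]\le\epsilon$.
\end{enumerate}
\end{theorem}

By (iii), the expectation of the bounded analytic payoff $\cos(2\pi M_{12}(1))$ is close to $1$ for one solution and close to $-1$ for another. All polynomial payoffs have the same expectation under both.

\begin{theorem}[Non-uniqueness with a convolution kernel]\label{thm:conv}
Let $H\in(0,1/4)$. There are data $(g_0,K,b,a)$ on a countable set $\Ical$, with
\[
K(t,s)=K(t-s),\qquad \kappa(t,s)\le C(t-s)^{H-1/2},
\]
for which \eqref{eq:sve} has solutions $X^\varphi$, $\varphi\in[0,1)$, such that the laws of $X^\varphi_t$ are mutually singular for every $t\in(0,1]$. The kernel is block diagonal with blocks of size two.
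\end{theorem}

The proofs are given in Sections \ref{sec:finite} and \ref{sec:conv}.

\begin{remark}
A law on $\R^N$ is determined by its moments if its one-dimensional marginals are \cite{Pet}. Together with Proposition \ref{prop:mom}, this extends the uniqueness theorem of \cite[Section 3.4]{ACPPS} to the present setting. Our theorems show that its determinacy hypothesis cannot be removed in this setting.
\end{remark}

\begin{remark}
Spurious solutions are easy to produce if the process may enter a region where the coefficients have been modified; see \cite[Section 2]{FL}. This does not happen here, since \eqref{eq:Z} holds at all times with the polynomials $b$ and $a$ themselves.
\end{remark}

\section{A chain that remembers a fractional part}\label{sec:chain}

\subsection{Gates}

For $p\ge0$ put $q(y)=p+y-y^2$, and let $y_-\le0<y_+$ be the roots of $q$. A \emph{gate} with parameter $p$ is the solution of
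\[
dy(\tau)=\sqrt{q(y(\tau))^+}\,dB_\tau,\qquad y(0)=0.
\]
It is a strong solution by the Yamada--Watanabe theorem \cite{YW}, and it stays in $[y_-,y_+]$. The process $(y-y_-)/(y_+-y_-)$ is the standard Wright--Fisher diffusion, so the law of $y$ depends continuously on $p$. It\^o's formula gives
\begin{equation}\label{eq:q}
e^\tau q(y(\tau))=p+\int_0^\tau e^u(1-2y(u))\,dy(u).
\end{equation}

\begin{lemma}\label{lem:gate}
A gate has the following properties.
\begin{enumerate}
\item[(i)] $|y(\tau)|\le1+\sqrt p$, $\ \E[y(\tau)]=0$, $\ \E[q(y(\tau))]=pe^{-\tau}$, and $\E[y(\tau)^2]\le p$.
\item[(ii)] $\E[\dz(y(\tau)+p)]\le2pe^{-\tau}+10p^2$.
\item[(iii)] $p+x(1-x')\ge0$ for all $x,x'\in[y_-,y_+]$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $y_\pm=\frac12\pm(\frac14+p)^{1/2}$. Hence $y$ is a bounded martingale, and (i) follows from \eqref{eq:q} and $y^2=p+y-q(y)$.

Since $q(y)\ge0$ implies $y\ge-p$, we have $\E|y|=2\E[y^-]\le2p$. For $w=y+p$,
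\[
\dz(w)\le2|w(1-w)|=2|q(y)-2py-p^2|.
\]
Taking expectations gives (ii).

The expression in (iii) is affine in each variable. As $y_-y_+=-p$, its values at the corners of the square are $0$, $0$, $2p+y_+$ and $2p+y_-$. All four are nonnegative.
\end{proof}

\subsection{Stages}\label{sec:stage}

A \emph{stage} has parameters $\nu\ge1$, $n,J\in\mathbb N$ and $T\ge T_1\ge\log4$. It maps an input $z\in\R$ to a random output $S$. It starts from the two masses
\begin{equation}\label{eq:Pi0}
\Pi_0^\pm=\frac{(\nu\mp z)^2}{4\nu},\qquad\text{so that}\qquad \Pi_0^+-\Pi_0^-=-z,
\end{equation}
and performs $J$ rounds.

In round $j\in\{0,\dots,J-1\}$ we run $2n$ new gates with independent Brownian motions. Of these, $n$ have sign $\varsigma=+1$ and parameter $p=\Pi_j^+/n$. The other $n$ have sign $\varsigma=-1$ and parameter $p=\Pi_j^-/n$. For each gate put
\[
x=y(T_1),\quad x'=y(T),\qquad P=p+x(1-x'),\quad P'=p+x'(1-x).
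\]
With sums over the gates of round $j$, the new masses are
\[
\Pi_{j+1}^+=\sum_{\varsigma=+1}P+\sum_{\varsigma=-1}P',\qquad
\Pi_{j+1}^-=\sum_{\varsigma=+1}P'+\sum_{\varsigma=-1}P.
\]
They are nonnegative by Lemma \ref{lem:gate}(iii). The output is the sum over all $2nJ$ gates
\[
S=\sum\varsigma x.
\]
Thus only the piece of a gate up to time $T_1$ enters the output. The later piece finds a nearby point $x'$ that is almost in $\Z-p$, and the difference $x-x'=P-P'$ is handed to the next round.

\begin{lemma}\label{lem:stage}
The law of $S$ depends continuously on $z$. With $e=2e^{-T}+4n^{-1/2}+(2e^{-T_1})^J$,
\[
\E[S^2]\le\nu+z^2/\nu,\qquad \E[\dz(S-z)]\le e\,(\nu+z^2/\nu).
\]
\end{lemma}

\begin{proof}
The stage is a finite composition of weakly continuous kernels, which gives the continuity. Put $\Pi_j=\Pi_j^++\Pi_j^-$. Given the parameter of a gate, both $P$ and $P'$ have mean $\E[q(x)]=pe^{-T_1}$. Hence
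\begin{equation}\label{eq:mass}
\E[\Pi_j]=(2e^{-T_1})^j\Pi_0,\qquad \sum_j\E[\Pi_j]\le2\Pi_0=\nu+z^2/\nu.
\end{equation}
The terms $\varsigma x$ are martingale differences, so the bound on $\E[S^2]$ follows from Lemma \ref{lem:gate}(i).

Put $D_j=\Pi_j^+-\Pi_j^-$. In round $j$ we have $\sum\varsigma p=D_j$ and $\sum\varsigma(x-x')=D_{j+1}$. Summing over the rounds and using $D_0=-z$, we obtain
\[
S-z=D_J+\sum\varsigma(x'+p).
\]
Consider the part of the last sum that comes from round $j$. By Lemma \ref{lem:gate}(ii), its expected distance to $\Z$, given the earlier rounds, is at most
\[
\min\{1,\,2e^{-T}\Pi_j+10\Pi_j^2/n\}\le(2e^{-T}+4n^{-1/2})\Pi_j.
\]
Since $|D_J|\le\Pi_J$, the claim follows from \eqref{eq:mass}.
\end{proof}

\subsection{Entrance laws}\label{sec:entrance}

Consider stages indexed by $m\ge m_0$, and let $\nu_m$ and $e_m$ be the corresponding values of $\nu$ and $e$. They are run in decreasing order of $m$: stage $m$ has input $S_{m+1}$ and output $S_m$.

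\begin{lemma}\label{lem:entrance}
Suppose that $2\nu_{m+1}\le\nu_m^2$ and $\sum_me_m\nu_m<\infty$. For every $\varphi\in[0,1)$ there is a Markov chain $(S_m)_{m\ge m_0}$ with these transitions such that
\begin{equation}\label{eq:entrance}
\E[S_m^2]\le\E[\nu_m+S_{m+1}^2/\nu_m]\le2\nu_m,\qquad
\E[\dz(S_m-\varphi)]\le2\sum_{j\ge m}e_j\nu_j.
\end{equation}
Moreover, $\dz(S_m-\varphi)\to0$ almost surely. The chain is a weak limit of chains started from $\varphi$ at finite indices.
\end{lemma}

\begin{proof}
For $l>m_0$, put $S_m=\varphi$ for $m\ge l$ and run the stages $l-1,\dots,m_0$. Lemma \ref{lem:stage} and downward induction give \eqref{eq:entrance} for $m<l$, together with
\[
\E[\dz(S_m-S_{m+1})]\le2e_m\nu_m.
\]
The laws of these sequences are therefore tight in the product topology. Take a limit point as $l\to\infty$. Since the transition kernels are weakly continuous, it is a Markov chain with the same transitions. All the bounds pass to the limit.

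By the last display, $S_m$ converges almost surely in $\R/\Z$. By \eqref{eq:entrance}, the limit is $\varphi$.
\end{proof}

We place the stages on consecutive time intervals $I_m=[t_{m+1},t_m]$, where $t_m\downarrow0$. Stage $m$ is a measurable function of its input and of a multidimensional Brownian motion $B^m$ on $I_m$. By Kolmogorov's extension theorem, the chain can be realized together with these Brownian motions so that $B^m$ is independent of $(S_j,B^j)_{j>m}$. At time $t\in I_m$, the filtration is generated by $(S_j,B^j)_{j>m}$ and by $B^m$ up to time $t$, with the usual augmentation. Each $B^m$ is a Brownian motion on $I_m$ in this filtration.

\section{A counterexample in finite dimension}\label{sec:finite}

We take $I_m=[2^{-m-1},2^{-m}]$ and the stage parameters
\[
\nu_m=8^m,\qquad n_m=2^{m^2},\qquad J=4m,\qquad T_1=\log4,\qquad T=3m.
\]
The hypotheses of Lemma \ref{lem:entrance} hold. The index $m_0$ will be large and independent of $\varphi$, and we often omit the subscript $m$. We also put
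\[
\alpha=1/m,\qquad\lambda=\sqrt m,\qquad\rho(\tau)=\alpha e^{-\lambda\tau}.
\]
Note that
\begin{equation}\label{eq:rho}
1/\rho(T_1)=e^{O(\sqrt m)},\qquad 1/\rho(T)=e^{O(m^{3/2})}.
\end{equation}
Fix $\varphi$ and the corresponding chain. We first define $X$ and $Z$. We then show that $X$ is an affine functional of $Z$ whose coefficients do not depend on $\varphi$.

\subsection{The processes}

The gates of stage $m$ are run one after another, round by round. Each gate has a \emph{first phase} $\tau\in[0,T_1]$ and a \emph{second phase} $\tau\in[T_1,T]$. Assign to the phases, in their order, disjoint closed intervals in the interior of $I_m$. On each of them let $\tau$ be an increasing affine function of $t$, with slope $\tau'$. Take $B^m$ three-dimensional and drive the current gate by its first coordinate:
\[
dy=\sqrt{\tau'q(y)}\,dB^m_1.
\]

Each phase has a number $\beta$ and a random variable $F$ known at its start.
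\begin{itemize}
\item In a first phase, $\beta=(2^mn)^{-1/2}$, and $F$ is the sum of $\varsigma x$ over the earlier gates of the stage.
\item In a second phase, $\beta=\rho(T_1)$, and $F$ is the value $x$ of the current gate.
\end{itemize}
During a phase we set
\begin{equation}\label{eq:X}
X=(v,M)=\big(\rho^2q(y),\,\xi\xi^\top\big),\qquad \xi=(\alpha,\ \beta F,\ \rho y)^\top,\qquad dZ=\sqrt v\,\xi\,dB^m_1.
\end{equation}
Here and below we list only the three nonzero coordinates of $Z$.

Let $X=0$ at time $0$ and at the endpoints of all $I_m$. Let $X_1=(0,\xi\xi^\top)$ with $\xi=(1,S_{m_0},0)^\top$. On the remaining intervals, interpolate $X$ linearly and put $dZ=(vM)^{1/2}dB^m$; on $[2^{-m_0},1]$ this means $dZ=0$. The value of $X$ at the right end of such an interval is known at its left end. So $X$ is adapted, is continuous on $(0,1]$, and takes values in $\R_+\times\mathbb S^3_+$.

The process is also continuous at $0$. By \eqref{eq:mass} and \eqref{eq:entrance}, the probability that some gate of stage $m$ has $p>1$ is at most $2\nu/n$, which is summable. When $p\le1$, we have $|\rho y|\le2\alpha$ and $v\le2\alpha^2$, and $|\beta F|\le2\alpha$ in a second phase. For the first phases, Doob's inequality gives
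\[
\E[\max\beta^2F^2]\le8\nu/(2^mn),
\]
which is summable too. Hence $X_t\to0$ almost surely as $t\downarrow0$. In particular, $Z$ is a well-defined continuous local martingale with $d\langle Z\rangle=vM\,dt$.

\subsection{The kernel}

A \emph{form} of stage $m$ is a deterministic quadruple $(c_0,c_1,c_2,k)\in\R^3\times L^2(I_m,\R^3)$. Its \emph{value} and its \emph{size} are, respectively,
\[
c_0+c_1S_{m+1}+c_2S_{m+1}^2+\int_{I_m}k(s)^\top dZ_s
\qquad\text{and}\qquad
|c_0|+n_m|c_1|+n_m\nu_m|c_2|+\|k\|_{L^2}.
\]
We write $\|V\|_m\le c$ if $V$ is the value of a form of size at most $c$ that does not depend on $\varphi$.

A form is \emph{local} to a gate if $c_0=c_1=c_2=0$ and $k$ is supported in the two phases of that gate. If $N$ forms are local to distinct gates and have size at most $c$, then their sum has size at most $c\sqrt N$. This square root will pay for the decay of $\rho$.

\begin{lemma}\label{lem:forms}
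For all large $m$,
\[
\|S_m\|_m\le n_{m-1},\qquad\|S_m^2\|_m\le n_{m-1}\nu_{m-1},\qquad\|X_{i,t}\|_m\le Cm^{-1/4}\quad(t\in I_m).
\]
The form of $X_{i,t}$ depends continuously on $t$, vanishes at the endpoints of $I_m$, and has $k(s)=0$ for $s>t$.
\end{lemma}

\begin{proof}
\emph{Step 1: one gate.} By \eqref{eq:X},
\[
dy=\frac{\sqrt{\tau'}}{\alpha\rho}\,dZ_1,\qquad
F\,dy=\frac{\sqrt{\tau'}}{\beta\rho}\,dZ_2,\qquad
y\,dy=\frac{\sqrt{\tau'}}{\rho^2}\,dZ_3.
\]
The factor $\sqrt{\tau'}$ turns $L^2(dt)$ norms into $L^2(d\tau)$ norms. Put
\[
q^\circ(\tau)=\int_0^\tau e^{u-\tau}(1-2y)\,dy,\qquad L(\tau)=\int_{\tau_0}^\tau F\,dy,
\]
where $\tau_0\in\{0,T_1\}$ is the start of the current phase. Then $y$, $L$ and $q^\circ$ are values of local forms. Since $\rho\le\alpha$ and $\int_0^\tau\rho^{-2j}\le\rho(\tau)^{-2j}/(2j\lambda)$ for $j=1,2$, we get, with $\rho=\rho(\tau)$,
\begin{equation}\label{eq:local}
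\|y\|_m\le\frac1{\alpha\rho\sqrt\lambda}\le\frac1{\rho^2\sqrt\lambda},\qquad
\|L\|_m\le\frac1{\beta\rho\sqrt\lambda},\qquad
\|q^\circ\|_m\le\frac2{\rho^2\sqrt\lambda}.
\end{equation}
By \eqref{eq:q},
\begin{equation}\label{eq:ysq}
q(y)=e^{-\tau}p+q^\circ,\qquad y^2=(1-e^{-\tau})p+y-q^\circ.
\end{equation}

\emph{Step 2: the masses.} We claim that $\|\Pi_j^\pm\|_m\le n$ for all $j$. By \eqref{eq:Pi0},
\[
\|\Pi_0^\pm\|_m\le\nu/4+n/2+n/4\le n.
\]
For each gate,
\[
P=q(x)-x(x'-x)=p/4+q^\circ(T_1)-L(T),\qquad P'=P+x'-x.
\]
So $\Pi_{j+1}^\pm$ equals $(\Pi_j^++\Pi_j^-)/4$ plus $2n$ terms that are local to distinct gates and have size at most $C\rho(T)^{-2}$. By induction and \eqref{eq:rho}, for large $m$,
\[
\|\Pi_{j+1}^\pm\|_m\le n/2+\sqrt n\,e^{O(m^{3/2})}\le n.
\]
This proves the claim. In particular, $\|p\|_m\le1$ for every gate.

\emph{Step 3: the output.} Let $G$ be the sum of $\varsigma x$ over an initial segment of the gates. By \eqref{eq:local} and \eqref{eq:rho},
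\begin{equation}\label{eq:G}
\|G\|_m\le\sqrt{2nJ}\,\rho(T_1)^{-2}=\sqrt n\,e^{O(\sqrt m)}.
\end{equation}
By \eqref{eq:ysq}, each gate changes the square of this sum by
\[
2\varsigma Fx+x^2=\tfrac34p+\big(2\varsigma L(T_1)+x-q^\circ(T_1)\big),
\]
where $F$ and $L$ belong to the first phase. The terms $\frac34p$ contribute at most $2nJ$ to the size, and the bracket is local. With $\beta=(2^mn)^{-1/2}$ we obtain
\begin{equation}\label{eq:Gsq}
\|G^2\|_m\le2nJ+C\sqrt{2nJ}\Big(\frac1{\beta\rho(T_1)}+\frac1{\rho(T_1)^2}\Big)\le n\,2^{m/2}e^{O(\sqrt m)}.
\end{equation}
We have $n_{m-1}=n\,2^{1-2m}$ and $n_{m-1}\nu_{m-1}=n\,2^{m-2}$. Taking $G=S_m$ gives the first two assertions.

\emph{Step 4: the coordinates of $X$.} During a phase these are
\[
\alpha^2,\quad\rho^2q(y),\quad\alpha\rho y,\quad\rho^2y^2,\qquad\alpha\beta F,\quad\beta^2F^2,\quad\beta\rho Fy.
\]
By \eqref{eq:local}, \eqref{eq:ysq} and Step 2, the first four have size at most $\alpha^2+3\lambda^{-1/2}$.

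In a first phase, $\alpha\beta F$ and $\beta^2F^2$ have size at most $2^{-m/2}e^{O(\sqrt m)}$, by \eqref{eq:G} and \eqref{eq:Gsq}. The last coordinate is $\beta\rho L$, which has size at most $\lambda^{-1/2}$.

In a second phase, $\alpha\beta F$ and $\beta^2F^2$ are the values of $\alpha\rho y$ and $\rho^2y^2$ at $\tau=T_1$, which we have already bounded. The last coordinate is $(\rho/\beta)\beta^2F^2+\beta\rho L$, and $\rho\le\beta$.

So all sizes are at most $Cm^{-1/4}$. The explicit forms above are continuous in $t$ and involve only the past. Between the phases we interpolate them linearly.
\end{proof}

\subsection{Proof of Theorem \ref{thm:finite}}

Start from a form of stage $m$ with size $c$ and value $V$. Substitute for $S_{m+1}$ and $S_{m+1}^2$ their forms of stage $m+1$, and continue up to stage $l$. This gives
\[
V=\sum_{j=m}^l\Big(c_{0,j}+\int_{I_j}k_j^\top dZ\Big)+c_{1,l}S_{l+1}+c_{2,l}S_{l+1}^2.
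\]
The first two bounds of Lemma \ref{lem:forms} match the weights in the definition of the size. Hence, by induction on $l$,
\[
\sum_{j=m}^l\big(|c_{0,j}|+\|k_j\|_{L^2}\big)+n_l|c_{1,l}|+n_l\nu_l|c_{2,l}|\le c.
\]
Since $\E[S_{l+1}^2]\le16\nu_l$, the last two terms in the expression for $V$ tend to zero in $L^1$. The sum of the stochastic integrals converges in probability, because $X$ has bounded paths. Therefore
\[
V=g+\int_0^1k^\top dZ,\qquad |g|+\|k\|_{L^2}\le c.
\]
The pair $(g,k)$ depends linearly on the initial form and does not depend on $\varphi$.

Apply this to the coordinates of $X_t$. For $t\ge2^{-m_0}$ they are combinations of $1$, $S_{m_0}$ and $S_{m_0}^2$, so they are covered as well. We obtain $g_0(t)$ and $K(t,\cdot)$ for which \eqref{eq:sve} holds for every $\varphi$. By Lemma \ref{lem:forms}, both are continuous on $(0,1]$ and are $O(m^{-1/4})$ on $I_m$. They are therefore continuous at $0$, with value zero. By Proposition \ref{prop:mom}, the bound \eqref{eq:bound} holds. So $X$ is a solution, and it satisfies (i).

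The value $x$ of a gate equals $M_{13}/(\alpha\rho(T_1))$ at the end of its first phase. Thus $S_m$ is a fixed function of the path of $X$ on $I_m$. The events $\{\dz(S_m-\varphi)\to0\}$ are disjoint and are determined by $X|_{[0,t]}$ for every $t>0$. So (ii) follows from Lemma \ref{lem:entrance}. Finally, $M_{12}(1)=S_{m_0}$, and (iii) follows from \eqref{eq:entrance} if $m_0$ is large enough.\qed

\section{A counterexample with a convolution kernel}\label{sec:conv}

Since $H<1/4$, we can fix $\eta\in(0,1)$ so small that
\[
\theta:=\frac{1+2\eta}{1-2H}-1-\eta\in(0,1).
\]
Let $I_m$ have length $h=m^{-1-\eta}$, and take $m_0\ge3$ so large that $t_{m_0}<1$. We use stages with a single round:
\[
\nu=m^2,\qquad n=32^m,\qquad J=1,\qquad T_1=T=4\log m.
\]
The hypotheses of Lemma \ref{lem:entrance} hold again. The gates $y_1,\dots,y_{2n}$ of stage $m$ now run simultaneously, with the clock
\[
\tau(t)=T\chi\big((t-t_{m+1})/h\big).
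\]
Here $\chi$ is a fixed smooth nondecreasing function, equal to $0$ on $(-\infty,0]$ and to $1$ on $[1,\infty)$. We write $\varsigma_k$ and $p_k$ for the sign and the parameter of gate $k$, and $q_k=p_k+y_k-y_k^2$.

\subsection{The coordinates}

Put
\[
\gamma=m^{1/2+\eta},\qquad\lambda=\gamma^{2/(1-2H)},\qquad\varepsilon=64^{-m},\qquad R(t)=4^me^{-\lambda(t-t_{m+1})}.
\]
Then $\lambda h=m^\theta=o(m)$. Stage $m$ has three \emph{slow} coordinates,
\[
\xi_0=\varepsilon m^{-2}\sum_k\varsigma_ky_k,\qquad\xi_0^2,\qquad u_0=\varepsilon^2\sum_k(e^\tau q_k-p_k).
\]
Its \emph{fast} coordinates are, for $1\le k\le2n$ and $0\le j<k$,
\[
\xi_k=\varepsilon Ry_k,\qquad\xi_j\xi_k,\qquad u_k=\varepsilon^2R^2(e^\tau q_k-p_k).
\]
All of them are zero up to time $t_{m+1}$. From time $t_m$ on, $\xi_0=\varepsilon m^{-2}S_m$.

These coordinates have uniformly bounded moments of every order. To see this, write $\|\cdot\|_r$ for the $L^r$ norm. Burkholder's inequality and Lemma \ref{lem:gate}(i) give
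\[
\|S_m\|_r\le C_r\big(\sqrt{n_m}+\|S_{m+1}\|_r/m\big).
\]
Hence $\|S_m\|_r/\sqrt{n_m}$ is bounded for the approximating chains of Lemma \ref{lem:entrance}, uniformly in $m$ and in the starting index. The bound passes to the limit. So the parameters $p_k$ have uniformly bounded moments. By Lemma \ref{lem:gate}(i), every coordinate of stage $m$ is at most $C(1+\max_kp_k)$ in absolute value, and $p_k$ takes only two values as $k$ varies.

If a coordinate $F$ contains the power $R^{d_F}$, then
\[
dF=-d_F\lambda F\,dt+dV_F,
\]
where $V_F$ is a continuous semimartingale that moves only on $I_m$. Put $\gamma_F=1$ for slow $F$ and $\gamma_F=\gamma$ for fast $F$, and let $Z_F=V_F/\gamma_F$. Then
\begin{equation}\label{eq:KF}
F(t)=\int_0^tK_F(t-s)\,dZ_{F,s},\qquad K_F(t)=\gamma_Fe^{-d_F\lambda t}\le t^{H-1/2}\quad(0<t\le1).
\end{equation}
For fast $F$, the bound follows from $\gamma=\lambda^{1/2-H}$ and $x^{1/2-H}e^{-x}\le1$.

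\subsection{Drift and covariation}

Consider polynomials in the coordinates of stages $m$ and $m+1$ with deterministic coefficients $f\in C^1(I_m)$ that do not depend on $\varphi$. The \emph{norm} of such a polynomial is the sum of $\sup|f|+h\sup|f'|$ over its coefficients. This norm is submultiplicative. We say that a process is $O_j(c)$ if, on $I_m$, it equals such a polynomial of degree at most $j$ and norm at most $Cc$.

\begin{lemma}\label{lem:coeff}
For all coordinates $F,G$ of stage $m$, the drift of $Z_F$ is $O_1(1)$, and $d\langle Z_F,Z_G\rangle/dt$ is $O_2(1)$. The coefficients, extended by zero outside $I_m$, are of class $C^1$.
\end{lemma}

\begin{proof}
We write $\delta$ for any quantity bounded by $2^{-m}e^{o(m)}$. The deterministic factors satisfy
\[
\tau'=O_0(m^{1+\eta}\log m),\quad e^{-\tau}=O_0(\log m),\quad e^\tau=O_0(m^4\log m),\quad R^{\pm1}=O_0(4^{\pm m}e^{o(m)}).
\]
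Let $\bar\xi_0$ be the coordinate $\xi_0$ of stage $m+1$. By \eqref{eq:Pi0},
\[
\varepsilon^2\Pi_0^\pm=\tfrac14m^2\big(\varepsilon\mp64(1+1/m)^2\bar\xi_0\big)^2=O_1(m^2),
\]
because $\bar\xi_0^2$ is a coordinate. Hence $w_k:=\varepsilon^2R^2p_k$ is $O_1(\delta)$. Put $v_k=\varepsilon^2R^2q_k$. Then
\begin{equation}\label{eq:vk}
e^\tau v_k=u_k+w_k=O_1(1),\qquad e^\tau\xi_k^2=e^\tau(w_k+\varepsilon R\xi_k)-e^\tau v_k=O_1(1).
\end{equation}
It follows that $v_k$, and every monomial of degree at most two in $\xi_0,\dots,\xi_{2n}$, are $O_1(\log m)$. With $r_k=\varsigma_km^{-2}/R$ we also have
\begin{equation}\label{eq:v0}
v_0:=\sum_kr_k^2v_k=m^{-4}e^{-\tau}\big(u_0+\varepsilon^2\Pi_0^++\varepsilon^2\Pi_0^-\big)=O_1(m^{-2}\log m).
\end{equation}

By \eqref{eq:q}, only two kinds of $V_F$ have a drift. It equals $\tau'v_0$ for $F=\xi_0^2$, and $\tau'r_kv_k$ for $F=\xi_0\xi_k$. Both are $O_1(1)$.

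Let $dN_k=\varepsilon R\,dy_k$. These martingales are orthogonal, with $d\langle N_k\rangle=\tau'v_k\,dt$. The martingale part of $dV_F$ is $\sum_k(r_k\alpha_F+\beta_{F,k})\,dN_k$, with the following coefficients; in the table $j,k\ge1$.
\[
\begin{array}{c|c|l}
F&\alpha_F&\text{nonzero }\beta_{F,\cdot}\\\hline
\xi_0&1&\text{none}\\
\xi_0^2&2\xi_0&\text{none}\\
u_0&0&\beta_{F,k}=R^{-2}e^\tau(\varepsilon R-2\xi_k)\text{ for all }k\\
\xi_k&0&\beta_{F,k}=1\\
\xi_0\xi_k&\xi_k&\beta_{F,k}=\xi_0\\
\xi_j\xi_k&0&\beta_{F,j}=\xi_k,\ \beta_{F,k}=\xi_j\\
u_k&0&\beta_{F,k}=e^\tau(\varepsilon R-2\xi_k)
\end{array}
\]
Therefore
\[
\frac{d\langle V_F,V_G\rangle}{dt}=\tau'\Big(\alpha_F\alpha_Gv_0+\sum_kr_k(\alpha_F\beta_{G,k}+\alpha_G\beta_{F,k})v_k+\sum_k\beta_{F,k}\beta_{G,k}v_k\Big).
\]
We bound the three terms in the bracket.
\begin{itemize}
\item The first is $O_2(m^{-2}\log^2m)$, by \eqref{eq:v0}.
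\item The second is $O_2(\delta)$. Indeed, the $\beta$ of a fast coordinate gives at most two summands, each with a factor $R^{-1}$. The $\beta$ of $u_0$ gives $2\cdot32^m$ summands, each with a factor $R^{-3}$.
\item The third vanishes if $F$ or $G$ is $\xi_0$ or $\xi_0^2$. It is $O_2(\delta)$ if $F$ or $G$ is $u_0$, since it then has either $2n$ summands with a factor $R^{-4}$ or at most two with a factor $R^{-2}$. If $F$ and $G$ are both fast, it has at most two summands. By \eqref{eq:vk}, one factor $e^\tau$ can be absorbed by $v_k$. A second factor occurs only for $F=G=u_k$, and $e^\tau(\varepsilon R-2\xi_k)^2=O_1(1)$. So in this case the third term is $O_2(\log^2m)$.
\end{itemize}
The covariation density is thus $O_2(1)$ unless $F$ and $G$ are both fast. In that case it is $O_2(m^{1+\eta}\log^3m)$, and we divide by $\gamma_F\gamma_G=m^{1+2\eta}$. All coefficients contain the factor $\tau'$, which gives the last assertion.
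\end{proof}

\subsection{Proof of Theorem \ref{thm:conv}}

Coordinates of different stages have zero covariation. By \eqref{eq:KF} and Lemma \ref{lem:coeff}, the coordinates of all stages solve a polynomial Volterra equation of convolution type with time-dependent coefficients. We remove the time dependence by expanding in Fourier modes, a version of Howland's device \cite{How}.

Let $f\in C^1$ be supported in $I_m$, and regard it as a $2\pi$-periodic function. By the Cauchy--Schwarz inequality and Parseval's identity,
\begin{equation}\label{eq:wiener}
\sum_{l\in\Z}|\hat f(l)|\le\Big(\sum_l\frac1{1+h^2l^2}\Big)^{1/2}\Big(\sum_l(1+h^2l^2)|\hat f(l)|^2\Big)^{1/2}\le C\big(\sup|f|+h\sup|f'|\big).
\end{equation}

Add the constant coordinate $F=1$, with $Z_F=0$ and $K_F=1$. For every coordinate $F$ and every $j\in\Z$, put
\[
X_{F,j}(t)=e^{\mathrm ijt}F(t),\qquad dZ_{F,j}=e^{\mathrm ijt}\,dZ_F.
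\]
Then
\[
X_{F,j}(t)=e^{\mathrm ijt}F(0)+\int_0^te^{\mathrm ij(t-s)}K_F(t-s)\,dZ_{F,j}(s).
\]
By Lemma \ref{lem:coeff}, the covariation density of $Z_{F,j}$ and $Z_{G,j'}$ is a sum of terms
\[
e^{\mathrm i(j+j')t}f(t)F_1(t)F_2(t)=\sum_l\hat f(l)\,X_{F_1,j+j'+l}(t)\,X_{F_2,0}(t).
\]
It is therefore a quadratic polynomial in $X_t$ with constant coefficients. By \eqref{eq:wiener}, the sum of their absolute values is bounded uniformly. In the same way, the drift of $Z_{F,j}$ is a linear function of $X_t$ with a uniform bound on its coefficients.

Take the real and imaginary parts of all $X_{F,j}$ as the coordinates indexed by $\Ical$. Since $\overline{Z_{F,j}}=Z_{F,-j}$, the real drifts and covariations have the form required in Section \ref{sec:main}. The block of the kernel belonging to $(F,j)$ is $K_F(t)$ times the rotation by the angle $jt$. So \eqref{eq:KF} gives the bound on $\kappa$. None of the data depends on $\varphi$, and \eqref{eq:bound} was checked above.

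Finally, $X_t$ determines $S_m$ whenever $t_m\le t$. By Lemma \ref{lem:entrance}, the laws of $X_t^\varphi$ are mutually singular.\qed

\appendix
\section{Uniqueness of moments}\label{app}

\begin{proof}[Proof of Proposition \ref{prop:mom}]
By Assumption \ref{ass:K}, we have $\sup_t\int_0^1\kappa(t,s)^2ds<\infty$ and
\[
\omega(\mu):=\sup_{t,T\in[0,1]}\int_0^te^{-\mu(t-s)}\big(1+\kappa(T,s)^2\big)\,ds\longrightarrow0\qquad(\mu\to\infty).
\]

Suppose first that $\Ical$ is finite. Let $\zeta$ be the first time at which $|X|$ reaches a given level, and let $u(t)=\|X_t1_{\{t<\zeta\}}\|_r^2$. The function $u$ is bounded. The Burkholder--Davis--Gundy and Minkowski inequalities give
\[
u(t)\le C+C\int_0^t\kappa(t,s)^2u(s)\,ds,
\]
with $C$ independent of the level. If $C\omega(\mu)\le1/2$, then $\sup_te^{-\mu t}u(t)\le2C$. Letting the level tend to infinity gives \eqref{eq:bound}.

For a general solution, consider as in \cite{ACPPS} the semimartingales
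\[
g_t(T)=g_0(T)+\int_0^tK(T,s)\,dZ_s,\qquad t,T\in[0,1].
\]
They satisfy $g_t(T)=X_T$ for $t\ge T$. By \eqref{eq:bound} and the same two inequalities, $\sup_t|g_{i,t}(T)|$ has moments of all orders, bounded uniformly in $i$ and $T$. We show by induction on $N$ that
\begin{equation}\label{eq:prod}
\E\big[g_{i_1,t}(T_1)\cdots g_{i_N,t}(T_N)\big]
\end{equation}
is the same for any two solutions. The case $t=1$ then proves the proposition.

Apply It\^o's formula to the product. The local martingale part is a martingale by the moment bounds. Since $X_s=g_s(s)$, the drift at time $s$ is a deterministic linear combination of products of at most $N$ factors $g_{i,s}(\cdot)$. The absolute values of its coefficients sum to at most $C\sum_{l=1}^N(1+\kappa(T_l,s)^2)$. By the induction hypothesis, products of fewer than $N$ factors have the same expectation under both solutions.

Let $D$ be the supremum, over all indices and times, of $e^{-\mu t}$ times the absolute difference of the two values of \eqref{eq:prod}. Then $D<\infty$ and $D\le CN\omega(\mu)D$. For large $\mu$ this forces $D=0$.
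\end{proof}

\end{document}
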